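\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem1}{Theorem 1}

\title[DKG with random data in two space dimensions]{Almost sure well-posedness down to the scaling exponent for the Dirac-Klein-Gordon system in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev spaces in which the Dirac-Klein-Gordon equations in two space dimensions are locally well-posed under Wiener randomization of the data. With the spinor in $H^s$ and the meson field in $H^r$, the necessary and sufficient condition is $|s|\le r\le s+1$. This includes the scale invariant exponent $s=-1/2$. For $s>-3/10$ the solutions are almost surely global, for data of any size. The local result combines the null structure with bounds for random operators. The global result uses the flux of the charge through null planes and light cones, and a phase correction of the high frequencies.
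\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirac-Klein-Gordon system (DKG) in two space dimensions,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
&-i(\partial_t+\alpha\cdot\nabla)\psi=(\phi-M)\beta\psi,\\
&(\square+m^2)\phi=\angles{\beta\psi,\psi}\qquad(\square=\partial_t^2-\Delta).
\end{aligned}
\right.
\end{equation}
The unknowns are a spinor $\psi:\R^{1+2}\to\C^2$ and a real meson field $\phi$. The matrices $\alpha^1,\alpha^2,\beta$ are the three Pauli matrices, and the masses $M,m\ge0$ are arbitrary. The data are
$$
d=(\psi_0,\phi_0,\phi_1)=(\psi,\phi,\partial_t\phi)\vert_{t=0}\in\HH^{s,r}=H^s\times H^r\times H^{r-1}.
$$
The energy has no sign, but the charge $\int|\psi|^2dx$ is conserved. The scale invariant exponents of the massless system are $s=-1/2$ and $r=0$.

After work of Bournaveas \cite{Bou}, D'Ancona, Foschi and Selberg \cite{DFS2} used the null structure which they had found in \cite{DFS1} to prove local well-posedness for
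\begin{equation}\label{DFSregion}
s>-\tfrac15,\qquad\max\left(\tfrac14+\tfrac{|s|}2,s\right)<r<\min\left(\tfrac34+2s,\tfrac34+\tfrac{3s}2,1+s\right).
\end{equation}
They asked what happens for $-1/2\le s\le-1/5$, and showed that their bilinear estimates fail if $s<-1/4$, $r<1/4$ or $r>3/4+2s$. Pecher \cite{P} approached the scaling by changing to Fourier-Lebesgue spaces. Gr\"unrock and Pecher \cite{GP} proved global well-posedness for $s\ge0$, $r=s+1/2$. See also \cite{ST} for unconditional uniqueness and \cite{BB} for scattering of small, more regular data.

We stay in the Sobolev spaces and show that the whole gap to the scaling closes for random data. For $n\in\Z^2$, let $d_n$ be the part of $d$ with frequencies in the square $n+[-\frac12,\frac12)^2$. Let $g_n,g_n'$ be standard complex Gaussians, independent except that $g'_{-n}=\overline{g_n'}$ (so $g_0'$ is real). The \emph{Wiener randomization} \cite{ZF,LM,BOP} of $d$ is
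$$
d^\diamond=\sum_n(g_n\psi_{0,n},\,g_n'\phi_{0,n},\,g_n'\phi_{1,n}).
$$
Almost surely, $d^\diamond$ belongs to exactly the same spaces $\HH^{s,r}$ as $d$.

\begin{theorem}\label{Thm1}
Suppose
\begin{equation}\label{Region}
|s|\le r\le s+1.
\end{equation}
Then for every $d\in\HH^{s,r}$, the system \eqref{DKG} with data $d^\diamond$ is almost surely locally well-posed in $\HH^{s,r}$. If $s>-3/10$, the solution is almost surely global. If \eqref{Region} fails, the solution does not depend continuously on $d$, even in probability.
\end{theorem}

The precise formulation is given in Section \ref{Null}. The region \eqref{Region} contains \eqref{DFSregion} and the scale invariant pair $(-1/2,0)$ is reached in each coordinate: the vertices of the region are $(-1/2,1/2)$ and $(0,0)$. Apart from the first vertex, \eqref{Region} is the region of the deterministic theory in \emph{one} space dimension \cite{MNT}, where that vertex is ill-posed \cite{MO}. The global statement goes below the charge norm, and also below the exponent $-1/4$ at which the deterministic estimates of \cite{DFS2} break down. We do not claim that $-3/10$ is optimal, and we do not know whether the solutions are global for $-1/2\le s\le-3/10$.

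For the local result we expand around the free solution, as in Bourgain \cite{Bo} and Burq and Tzvetkov \cite{BT1}, and treat the remainder by \cite{DFS2}. We bound the mixed terms as random operators, an idea which we take from \cite{DNY,Br2}. Continuity in probability as part of well-posedness comes from \cite{BT2}.

For the global result we separate high and low frequencies, as Colliander and Oh \cite{CO} did for random data. The frequencies below $N$ carry a charge $Q\approx N^{-2s}$, and we show that they generate a meson field of size at most about $Q$. This field shifts the phase of a wave of frequency $N$ by $Q^2/N$, which is large when $s<-1/4$. We therefore build the shift into the high frequencies. Phase corrections of this kind are used in \cite{RT}, and random evolutions adapted to the low frequencies in \cite{Br1}. Our use of plane waves and null planes goes back to \cite{KM,Ta}.

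Section \ref{Notation} fixes the notation. Section \ref{Null} reduces the positive statements to Theorems \ref{Thm2} and \ref{Thm3}, and states the bounds for the meson field, Theorem \ref{Thm4}. Theorems \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{Proof2} and \ref{Proof3}, the optimality in Section \ref{Optimality}, and Theorem \ref{Thm4} in Section \ref{Proof4}.

\section{Notation}\label{Notation}

We work forward in time; negative times are treated in the same way. Fix $I=[0,T_0]$ and a real $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-T_0,T_0]$. Implicit constants may depend on $T_0$, the masses and the exponents. We write $\angles\cdot=1+|\cdot|$, $\hat\xi=\xi/|\xi|$, $D=-i\nabla$, and $\norm\cdot_q$ for the norm of $L^q(\R^{1+2})$. The space-time frequency is $p=(\tau,\xi)$. For dyadic $\lambda\ge1$, the smooth Littlewood-Paley projections are $P_\lambda,P_{\le\lambda}$ in $\xi$ and $S_\lambda,S_{\le\lambda}$ in $p$.

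Put $E=\alpha\cdot D$, $\D=-i\partial_t+E$ and $B(w,w')=\angles{\beta w,w'}$. For $\omega\in S^1$ let $\Pi(\omega)=\frac12(1+\alpha\cdot\omega)$. Since $\beta\Pi(\omega)=\Pi(-\omega)\beta$,
\begin{equation}\label{Pointwise}
|B(w,w')|\le|\Pi(\omega)w||w'|+|w||\Pi(\omega)w'|\qquad\text{for every }\omega.
\end{equation}
The wave $e^{i(x\cdot\xi\mp t|\xi|)}$ has \emph{direction} $\omega=\pm\hat\xi$. Its frequency lies on the null line $\ell_\omega=\R(-1,\omega)$, and it is annihilated by $\D$ if its amplitude is in the range of $\Pi(\omega)$.

Let $b=1/2+\delta$, with $\delta>0$ small. We use the norms
$$
\norm w_{X^{\sigma,b}}=\sum_\pm\norm{\angles\xi^\sigma\angles{\tau\pm|\xi|}^b\Pi(\pm\hat\xi)\widetilde w}_2,\qquad
\norm u_{H^{\varrho,b}}=\norm{\angles\xi^\varrho\angles{|\tau|-|\xi|}^b\widetilde u}_2,
$$
and their restrictions to intervals $I'\subset I$. The space $Y^\varrho(I')$ consists of the functions $u\in H^{\varrho,1/2}(I')\cap H^{\varrho-\delta,b}(I')$ with $(u,\partial_tu)\in C(I';H^\varrho\times H^{\varrho-1})$. The space $\mathcal N^\varrho$ consists of the sums $F+\partial_tG$ with $F\in H^{\varrho-1,b-1}$ and $G\in(L^2\cap C_b)(\R;H^\varrho)$. On $I'=[t_0,t_0+T]$ we have
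\begin{align}
\norm w_{X^{\sigma,b}(I')}&\lesssim\norm{w(t_0)}_{H^\sigma}+\norm{\D w}_{X^{\sigma,b-1}(I')},\label{LinD}\\
\norm u_{Y^\varrho(I')}&\lesssim\norm{(u,\partial_tu)(t_0)}_{H^\varrho\times H^{\varrho-1}}+\norm{(\square+m^2)u}_{\mathcal N^\varrho(I')},\label{LinKG}
\end{align}
and $\norm F_{X^{\sigma,b-1}(I')}\lesssim T^\delta\norm F_{X^{\sigma,b-1+\delta}}$. These are the standard linear estimates. For \eqref{LinKG}, apply them to the first order system for $(u,\partial_tu-G)$.

The \emph{flux norm} of a spinor is defined by
$$
\norm w_\F^2=\sup_\zeta\iint\angles{(\partial_t\zeta+\alpha\cdot\nabla\zeta)w,w}\,dx\,dt,
$$
where $\zeta:\R^{1+2}\to[0,1]$ is Lipschitz and $\partial_t\zeta\ge|\nabla\zeta|$. We let $\norm w_{\F(I)}$ be the flux norm of $w$ cut off to $I$. Clearly $\norm w_\F\lesssim\norm w_{L^2_xL^\infty_t}$. Taking for $\zeta$ a function of $t$, of $t-\omega\cdot x$ or of $t\pm|x-x_0|$, we get, for $0\le f\in L^1(\R)$,
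\begin{multline}\label{Flux}
\iint\Bigl(f(t)|w|^2+f(t-\omega\cdot x)|\Pi(-\omega)w|^2\\
+f(t\pm|x-x_0|)\bigl|\Pi\bigl(\pm\tfrac{x-x_0}{|x-x_0|}\bigr)w\bigr|^2\Bigr)dx\,dt\lesssim\norm f_{L^1}\norm w_\F^2.
\end{multline}
If $\Phi$ is real and bounded and $(\D-\Phi\beta)w=F$ on $I$, then
$$
\partial_t|w|^2+\nabla\cdot\angles{\alpha w,w}=-2\operatorname{Im}\angles{F,w}.
$$
Integrating against $1-\zeta$ gives an estimate which is independent of $\Phi$:
\begin{equation}\label{Energy}
\norm w_{\F(I)}\lesssim\norm{w(0)}_{L^2}+\norm F_{L^1(I;L^2)}.
\end{equation}

Finally, we use the \emph{type 2 inequality} $\E\norm{\sum g_nF_n}^2\lesssim\sum\norm{F_n}^2$. It holds in mixed Lebesgue spaces with exponents in $[2,\infty)$, and in the Schatten classes $\mathfrak S^q$, $2\le q<\infty$ \cite{TJ}. It also holds with $\overline{g_n}$ or $g_n'$ in place of $g_n$.

\section{Null structure and random estimates}\label{Null}

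Consider a scalar frequency $p_0$ and spinor frequencies $p_1$ and $p_2=p_0+p_1$, with signs $\pm_1,\pm_2$. Write
\begin{gather*}
\lambda_j=\angles{\xi_j},\qquad\nu=\min(\lambda_1,\lambda_2),\qquad\theta=|\Pi(\pm_2\hat\xi_2)\beta\Pi(\pm_1\hat\xi_1)|,\\
L_0=\angles{|\tau_0|-|\xi_0|},\qquad L_j=\angles{\tau_j\pm_j|\xi_j|}\quad(j=1,2),\qquad L=\max_jL_j.
\end{gather*}
The null structure takes the following form \cite[Lemma 1 and Section 4]{DFS2}.

\begin{lemma}\label{NullLemma}
We have $\theta\lesssim\min(1,(L/\nu)^{1/2})$. If the signs agree and $\lambda_0\ll\nu$, then $\theta\lesssim\nu^{-1}\min(\lambda_0,(\lambda_0L)^{1/2})$.
\end{lemma}

If $(\sigma,\varrho)$ lies in the region \eqref{DFSregion} and $w$ is supported in a fixed time interval, then by \cite[Theorems 2 and 3]{DFS2},
\begin{equation}\label{DFS}
\begin{aligned}
\norm{u\beta w}_{X^{\sigma,b-1+\delta}}&\lesssim\norm u_{H^{\varrho,b}}\norm w_{X^{\sigma,b}},\\
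\norm{B(w,w')}_{H^{\varrho-1,b-1}}&\lesssim\norm w_{X^{\sigma,b}}\norm{w'}_{X^{\sigma,b}}.
\end{aligned}
\end{equation}
The proofs there apply to every sufficiently small $\delta$. By interpolation, the range of $\delta$ is locally uniform in $(\sigma,\varrho)$.

Assume \eqref{Region}. If $s>-1/2$, we call $(\sigma,\varrho)$ \emph{admissible} if
$$
0\le\sigma\le r,\qquad\sigma<s+\tfrac12,\qquad-s\le\varrho\le s+1,\qquad\tfrac13\le\varrho-\sigma\le\tfrac23,
$$
and we take $\delta\le s+\frac12-\sigma$. At the vertex $s=-1/2$, $r=1/2$, the only admissible pair is $(-\delta,1/2)$. Admissible pairs lie in \eqref{DFSregion}. There is always one with $\sigma\ge s$ and $\varrho\ge r$: away from the vertex, take
$$
\sigma=\min(r,\max(0,s+\tfrac13)),\qquad\varrho=\max(r,\sigma+\tfrac13).
$$

Let $z$ and $v$ solve $\D z=0$ and $(\square+m^2)v=0$ with data $d^\diamond$. Let $d_K^\diamond$ be the partial sum of $d^\diamond$ over $|n|\le K$. These data are smooth, so by \cite{GP} they have a global smooth solution $(\psi_K,\phi_K)$. We can now state the main theorem in full.

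\begin{theorem1}
Assume \eqref{Region}, let $d\in\HH^{s,r}$, and fix an admissible pair with $\sigma\ge s$ and $\varrho\ge r$.

\textup{(a)} Almost surely there is $T>0$ such that $(\psi_K,\phi_K,\partial_t\phi_K)$ converges in $C([0,T];\HH^{s,r})$, and the nonlinear terms converge as distributions. The limit solves \eqref{DKG} with data $d^\diamond$. It satisfies
$$
\psi-z\in X^{\sigma,b}([0,T]),\qquad\phi-v\in Y^\varrho([0,T]),
$$
and is unique in this class. If $d^j\to d$ in $\HH^{s,r}$, the corresponding solutions converge in probability in $C([0,T];\HH^{s,r})$.

\textup{(b)} If $s>-3/10$, then \textup{(a)} holds for every $T>0$.

\textup{(c)} If instead \eqref{Region} fails, there is a sequence $d^j\to d$ in $\HH^{s,r}$, all these data having compact spectrum, for which the randomized solutions converge in probability in $C([0,T];\HH^{s,r})$ to the solution with data $d^\diamond$ for no $T>0$.
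\end{theorem1}

Parts (a) and (b) follow from the next two theorems. In the first, $z$ and $v$ are multiplied by $\eta$, and $\Upsilon$ solves $(\square+m^2)\Upsilon=B(z,z)$ on $I$ with zero data.

\begin{theorem}\label{Thm2}
Let $(\sigma,\varrho)$ be admissible. The operators
\begin{enumerate}
\item[(i)] $w\mapsto v\beta w$ from $X^{\sigma,b}$ to $X^{\sigma,b-1}$,
\item[(ii)] $u\mapsto u\beta z$ from $H^{\varrho,1/2}$ to $X^{\sigma,b-1}$,
\item[(iii)] $w\mapsto B(w,z)$ from $X^{\sigma,b}$ to $\mathcal N^\varrho$
\end{enumerate}
have norms with expectation $O(\norm d_{\HH^{s,r}})$. The functions
\begin{enumerate}
\item[(iv)] $v\beta z\in X^{\sigma,b-1}$,
\item[(v)] $\Upsilon\in Y^\varrho(I)$
\end{enumerate}
have norms with expectation $O(\norm d_{\HH^{s,r}}^2)$. Each of the five objects depends continuously on $d$ in the mean, and is the almost sure limit in norm of the same object formed from $d_K^\diamond$.
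\end{theorem}

\begin{theorem}\label{Thm3}
Assume \eqref{Region} and $s>-3/10$. Then almost surely
$$
\sup_K\,\sup_{t\in I}\norm{(\psi_K-z_K,\phi_K-v_K,\partial_t\phi_K-\partial_tv_K)(t)}_{\HH^{0,1/3}}<\infty.
$$
\end{theorem}

To deduce (a), write $\psi=z+w$ and $\phi=v+u$. The system becomes
\begin{align}
(\square+m^2)(u-\Upsilon)&=2\operatorname{Re}B(w,z)+B(w,w),\label{Equ}\\
\D w&=(v-M)\beta z+\bigl[v\beta w+u\beta z+u\beta w-M\beta w\bigr].\label{Eqw}
\end{align}
We solve it on $I'=[t_0,t_0+T]\subset I$, with arbitrary data in $\HH^{\sigma,\varrho}$ for $(w,u)$. By \eqref{LinKG}, \eqref{DFS}, (iii) and (v), equation \eqref{Equ} defines a map $w\mapsto u$ from $X^{\sigma,b}(I')$ to $Y^\varrho(I')$, which is Lipschitz on bounded sets. The term $(v-M)\beta z$ is in $X^{\sigma,b-1}$, by (iv) and because $\sigma+b-1\le s$.

The operator norms of the four terms in brackets, with values in $X^{\sigma,b-1}(I')$, tend to zero with $T$, uniformly in $t_0$. For the last two this follows from \eqref{DFS}, used at $(\sigma,\varrho-\delta)$, and the factor $T^\delta$. For the first two, approximate the operators in norm using $v_K$ and $z_K$. The approximating products lie in $L^2H^\sigma$, so they also gain $T^\delta$.

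Thus \eqref{LinD} gives a contraction. The time $T$ depends only on the five objects and on the size of the data for $(w,u)$, and it is stable under small changes of the objects. The fixed point is unique and depends analytically on the objects and the data. This proves (a).

For (b), note that $(0,1/3)$ is admissible. By Theorem \ref{Thm3}, the contraction at this regularity can be repeated with a fixed time step, uniformly for large $K$. Hence the solutions are bounded in $X^{0,b}\times Y^{1/3}$ on $I$. Such a bound persists if we raise one exponent within the admissible set. To raise $\varrho$, use \eqref{Equ}. To raise $\sigma$, use that \eqref{Eqw} is linear in $w$ for given $u$, and absorb the terms containing $w$ on intervals of a fixed short length. Finitely many such steps lead from $(0,1/3)$ to $(\sigma,\varrho)$. With these uniform bounds, the convergence and stability extend step by step to $I$, and $T_0$ was arbitrary.

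The main tool for Theorem \ref{Thm3} describes the field generated by spinors of bounded flux. For $\mu\ge2$, let $\K_\mu(t,\cdot)$ be the kernel of $e^{\mp it|D|}|D|^{-1}P_\mu$, with either sign. Given $0<\vartheta\lesssim1$ and $\vartheta$-separated directions $\omega_j$, let $\varphi_j$ be supported within $O(\vartheta)$ of $\omega_j$, with $\partial^k\varphi_j=O(\vartheta^{-k})$. Let $\K^j_\mu$ be $\K_\mu$ with the extra factor $\varphi_j(\pm\hat\xi)$ in its symbol.

\begin{theorem}\label{Thm4}
Let $\rho=B(w,w')$, where $w,w'$ are supported in $I\times\R^2$ and have flux norm at most $1$. Then for every function $\gamma(t)$ and all $c_j\ge0$,
\begin{align}
\norm{(\gamma\K_\mu)*\rho}_{L^2\cap L^\infty_tL^2_x}&\lesssim\mu^{-1/2}\norm\gamma_{L^2},\label{C1}\\
\norm{(\gamma\K_\mu)*\rho}_\infty&\lesssim(\log\mu)^{1/2}\norm\gamma_{L^\infty},\label{C2}\\
\Bigl\Vert\sum_jc_j|(\gamma\K^j_\mu)*\rho|\Bigr\Vert_2&\lesssim\Bigl(\frac{\vartheta^{1/2}}{\mu^{1/2}}+\frac1{\mu\vartheta}\Bigr)\norm c_{\ell^2}\norm\gamma_{L^2\cap L^\infty}.\label{C3}
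\end{align}
\end{theorem}

\section{Proof of Theorem \ref{Thm2}}\label{Proof2}

We fix the signs $\pm_1,\pm_2$ and use the notation of Lemma \ref{NullLemma}. There are three frequency regimes:
$$
\text{(A)}\ \ \lambda_0\lesssim\lambda_1\sim\lambda_2,\qquad
\text{(B)}\ \ \lambda_2\ll\lambda_0\sim\lambda_1,\qquad
\text{(C)}\ \ \lambda_1\ll\lambda_0\sim\lambda_2.
$$
Admissibility gives $|\sigma|\le r$, $\sigma+b\le s+1$ and $|\varrho-\frac12|\le s+\frac12$. Also $b-1-s\le\delta$. Each term of the series for $z$ or $v$ has spatial frequency in one unit square, and decays rapidly in its modulation $L_j$. Powers of that modulation can therefore be ignored.

\subsection{Estimates for the operators}

\begin{lemma}\label{Schatten}
Let $T_n$ be integral operators on $L^2(\R^3)$, with kernels bounded by $(k_n(p)+k_n'(p'))F_n(p-p')$. Suppose that $k_n,k_n'$ are bounded in $L^q$, for an even integer $q$. Then $\E\norm{\sum g_nT_n}^2\lesssim\sum\norm{F_n}_{L^{q'}}^2$.
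\end{lemma}

\begin{proof}
For even $q$, the $\mathfrak S^q$ norm does not decrease when a kernel is replaced by a majorant. So $\norm{T_n}_{\mathfrak S^q}\lesssim\norm{F_n}_{L^{q'}}$, by the Kato-Seiler-Simon inequality \cite[Theorem 4.1]{Si} and the Hausdorff-Young inequality. Now use type 2.
\end{proof}

Conjugate each operator by the weights in the norms. It then has this form, with $\sum\norm{F_n}_{L^{q'}}^2\lesssim\norm d^2_{\HH^{s,r}}$. Label the two nonrandom frequencies ``in'' and ``out''. Lemma \ref{NullLemma} gives $\theta\lesssim(L/\nu)^{1-b}$, so
$$
\theta L_{\rm in}^{-1/2}L_{\rm out}^{b-1}\lesssim\nu^{b-1}L_{\rm in}^{-\delta}.
$$
For large $q$, the last factor is $L^q$ in the time frequency. Let $\mathsf m$ be the product of $\nu^{b-1}$ and the spatial weights. Since $\xi_{\rm out}=\xi_{\rm in}\pm n+O(1)$, it suffices to prove $\mathsf m\lesssim\min(\lambda_{\rm in},\lambda_{\rm out})^{-c}$ for some $c>0$.

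For (i), $\mathsf m=\lambda_2^\sigma\lambda_1^{-\sigma}\lambda_0^{-r}\nu^{b-1}\lesssim\nu^{b-1}$.

For (ii), $\mathsf m=\lambda_2^\sigma\lambda_0^{-\varrho}\lambda_1^{-s}\nu^{b-1}$. In the regimes (A), (B), (C), this is bounded by $\lambda_0^{-\varrho}$, $\lambda_2^{-\varrho}$ and $\lambda_0^{\sigma-\varrho+\delta}$, respectively.

For (iii), with values in $H^{\varrho-1,b-1}$, we have $\mathsf m=\lambda_0^{\varrho-1}\lambda_1^{-s}\lambda_2^{-\sigma}\nu^{b-1}$. This is bounded by $\lambda_2^{\varrho-\sigma-1+\delta}$ in (B) and by $\lambda_0^{\varrho-\sigma-1+\delta}$ in (C). If $s>-1/2$, then $b-1-s-\sigma\le0$, so it is bounded by $\lambda_0^{\varrho-\sigma-1}$ in (A).

It remains to treat (iii) at the vertex in regime (A), where $\mathsf m=\lambda_0^{-1/2}\nu^{2\delta}$. This is acceptable if $\lambda_0\gtrsim|n|^{1/10}$, so assume $\lambda_0\ll|n|^{1/10}$.

Suppose first that $|\tau_0|\le|n|/2$. If the signs agree, then $\theta\lesssim\nu^{-9/10}$. If they differ, then $L_2\gtrsim\nu/L_1$. In both cases $\theta L_2^{-b}\lesssim\nu^{-b}$. So the whole symbol is $O(\lambda_0^{-1/2}L_0^{b-1})$, and Lemma \ref{Schatten} applies.

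Write the remaining part, where $|\tau_0|>|n|/2$, as $\partial_tG$. There $|\tau_0|^{-1}\lesssim\lambda_0^{-4}\lambda_1^s\lambda_2^\sigma$. By the inequalities of Young and Cauchy-Schwarz,
$$
\norm{\widetilde G(\cdot,\xi_0)}_{L^1\cap L^2}\lesssim\lambda_0^{-4}\norm z_{X^{s,b}}\norm w_{X^{\sigma,b}}.
$$
Hence $G\in(L^2\cap C_b)(\R;H^1)$, and this part lies in $\mathcal N^\varrho$.

\subsection{Estimate for $v\beta z$}

The families $g_n'$ and $g_n$ are independent. By type 2, applied twice, it suffices to bound the product of two single terms. By Young's inequality, this reduces to
$$
\lambda_2^\sigma\lambda_0^{-r}\lambda_1^{-s}\nu^{b-1}\lesssim1.
$$
The left side is at most $\lambda_0^{-r}$ in (A), $\lambda_2^{-r}$ in (B), and $\lambda_0^{\sigma-r}\lambda_1^{b-1-s}$ in (C). The last quantity is bounded: either $b-1-s\le0$, or we are at the vertex and $\sigma-r=-b$.

\subsection{Estimate for $\Upsilon$}

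Let $\mathsf H$ be a Hilbert space and $a,a'\in\ell^2$. Then
\begin{equation}\label{Chaos}
\E\Bigl\Vert\sum g_n\overline{g_{n'}}F_{nn'}\Bigr\Vert_{\mathsf H}\lesssim\norm a_{\ell^2}\norm{a'}_{\ell^2}\qquad\text{if }\norm{F_{nn'}}_{\mathsf H}\le a_na'_{n'}.
\end{equation}
Indeed, the terms with $n\ne n'$ are orthogonal, and the diagonal terms are absolutely summable. By hypercontractivity and Kolmogorov's criterion, \eqref{Chaos} also holds with $C^{1/4}(I;\mathsf H)$ in the hypothesis and $C(I;\mathsf H)$ in the conclusion.

Write $\Upsilon=\sum g_n\overline{g_{n'}}\Upsilon_{nn'}$, and let $f_n=\psi_{0,n}$. The source of $\Upsilon_{nn'}$ oscillates at the time frequency $\Omega=\pm_1|\xi_1|-\pm_2|\xi_2|$, up to sign. Lemma \ref{NullLemma} applies with $L=\angles{|\Omega|-|\xi_0|}$. We treat $L$, $\lambda_0$ and $\nu$ as constants on each pair of squares, and replace $\theta$ by its upper bound.

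Solving the ordinary differential equation in $t$ gives, for $0\le c\le1$,
$$
\norm{\Upsilon_{nn'}}_{H^{s+1,c}(I)}\lesssim\lambda_0^s\,\theta L^{-1}\min(L,\lambda_0)^c\norm{f_n}_{L^2}\norm{f_{n'}}_{L^2}.
$$
We claim that
\begin{equation}\label{ZZ}
\lambda_0^s\lambda_1^{-s}\lambda_2^{-s}\,\theta L^{-1}\min(L,\lambda_0)^{1/2}\lesssim1.
\end{equation}
If $\lambda_0\gtrsim\nu$, the left side is $O(\nu^{-s-1/2})$. If $\lambda_0\ll\nu$, it is $O(\lambda_0^{s+1/2}\nu^{-1-2s})$. For equal signs this follows from Lemma \ref{NullLemma}, and for opposite signs from $L\sim\nu$. So \eqref{ZZ} holds for $s\ge-1/2$. By \eqref{Chaos} we obtain $\Upsilon\in H^{s+1,1/2}\cap H^{s+1-\delta,b}$.

For the continuity, it suffices to show that
$$
\Gamma(t)=\int_0^te^{\pm it'\sqrt{m^2-\Delta}}B(z,z)(t')\,dt'\quad\text{belongs to }C(I;H^s).
$$
We have $\norm{\Gamma_{nn'}}_{C^{1/4}H^s}\lesssim\lambda_0^s\theta L^{-3/4}\norm{f_n}_{L^2}\norm{f_{n'}}_{L^2}$. So \eqref{ZZ} and \eqref{Chaos} handle the pairs with $L\lesssim\lambda_0$.

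The other pairs have opposite signs and $L\sim\nu\gg\lambda_0$. Group them by the dyadic size $\mu$ of $\lambda_0$, and by the square of side $\mu$ which contains $n$. Within a group, $\Omega$ is constant up to $O(\mu)$. Hence $\Gamma_{nn'}(t)=e^{it\Omega_0}A_{nn'}(t)-A_{nn'}(0)$, where $\Omega_0$ depends only on the group and
$$
\norm{A_{nn'}}_{C^{1/4}H^s}\lesssim\mu^{s+1/4}\nu^{-1}\norm{f_n}_{L^2}\norm{f_{n'}}_{L^2}\lesssim\mu^{-1/4}\norm{f_n}_{H^s}\norm{f_{n'}}_{H^s}.
$$
Apply \eqref{Chaos} to each group. Sum over the squares by Cauchy-Schwarz, and then over $\mu$. This proves (v).

All these bounds are linear or bilinear in $d$, which gives the continuity in the mean and the convergence in the mean as $K\to\infty$. The diagonal terms of $\Upsilon$ converge absolutely. After they are removed, the partial sums are martingales, so they converge almost surely. This proves Theorem \ref{Thm2}.

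\section{Proof of Theorem \ref{Thm3}}\label{Proof3}

We drop the index $K$. Let $r_0=\max(-s,0)\le r$, and fix $a$ with $\max(r_0,\frac14)<a<\frac3{10}$. For a large dyadic number $R$, put
$$
\ve=\tfrac3{10}-a,\qquad N=R^5,\qquad Q=R^3N^{-\ve},\qquad e(\mu)=R^3\mu^{-1}+R\mu^{-2/5}.
$$
Thus $N^{2a}=QN^{-\ve}$. We take $\delta$ much smaller than $\ve$ and $a-r_0$, and write $\lambda^{0+}$ for $\lambda^{C\delta}$. Implicit constants are almost surely finite random variables, independent of $R$ and $K$. In this section $v$ is multiplied by $\eta$, but $z$ is not.

\subsection{Random bounds}

Divide $S^1$ into $R^2$ equal arcs $\kappa$, with centers $\omega_\kappa$. For $\lambda>N$, let $z_\kappa^\lambda$ be the part of $P_\lambda z$ with directions in $\kappa$. Define
\begin{gather*}
Z_\kappa^\lambda(h)=e^{-ih\lambda E^{-1}}z_\kappa^\lambda\qquad(h\in\R),\\
\M_\kappa^\lambda=\angles t^{-1}\sup_{|h|\le R}\sum_{j\le2}\bigl(|\partial_h^jZ_\kappa^\lambda|+R^2|\Pi(-\omega_\kappa)\partial_h^jZ_\kappa^\lambda|\bigr).
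\end{gather*}

\begin{lemma}\label{Random}
Almost surely, uniformly in $R$ and $K$,
\begin{gather*}
\sum_\kappa\norm{\M_\kappa^\lambda}^2_{L^\infty_t(L^2_x\cap L^\infty_x)}\lesssim\lambda^{2a},\qquad
\sum_{\lambda,\kappa}\lambda^{-2r_0}\norm{\M_\kappa^\lambda}_4^2\lesssim R^{2\delta},\\
\norm v_2+\norm v_{1/\delta}+\sum_\mu\mu^{2r_0}\bigl(\norm{S_\mu v}_4^2+\norm{P_\mu v}_4^2\bigr)\lesssim1.
\end{gather*}
\end{lemma}

\begin{proof}
On these waves, $R^2\Pi(-\omega_\kappa)$, $\partial_h$ and $\lambda^{-1}\nabla_{t,x}$ act as bounded Fourier multipliers. So by Sobolev embedding we may replace the supremum in $h$ by an $L^q$ norm, with $q$ large. We may do the same in $t$ and $x$ at the cost of $\lambda^{3/q}$. The resulting spaces have type 2.

For one unit square and one sign, remove the factor $e^{\mp ih\lambda/|n|}$. What is left has $h$-derivative $O(1/\lambda)$. By Bernstein's inequality, its supremum over $|h|\le R$ is therefore bounded in every $L^{\tilde q}_x$, $\tilde q\ge2$, by the $L^2$ norm of the data. The integration in $h$ costs $R^{1/q}$.

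Sum the second moments over $\kappa$, $\lambda$ and dyadic $R$, with the indicated weights. The sum is finite if $q$ is large. The bounds for $v$ follow in the same way from type 2 and Bernstein's inequality. Doob's maximal inequality gives the uniformity in $K$.
\end{proof}

\subsection{The bootstrap assumption}

Let $\gamma_0=\mathbf 1_{t>0}\,\eta$. Define $\norm u_{\mathcal P}$ as the infimum of the numbers $c$ such that $u=V+V'$ on $I$, where
\begin{gather*}
V(t)=\int\gamma_0(t-t')\frac{\sin(t-t')|D|}{|D|}\sum_jB(w_j,w_j')(t')\,dt',\\
\sum_j\norm{w_j}_\F\norm{w_j'}_\F\le cQ,\qquad\norm{P_\mu V'}_{H^{0,1}}\le cN^{-\ve}e(\mu)\quad\text{for all }\mu.
\end{gather*}
Here the sum is finite and the spinors are supported in $I\times\R^2$. Let $u=\phi-v$. We shall prove the following statement for large $R$.
\begin{equation}\label{Claim}
\begin{gathered}
\text{If $\norm u_{\mathcal P}\le2$, then $\norm u_{\mathcal P}\le1$,}\\
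\text{and the norm in Theorem \ref{Thm3} is at most $C(R)$.}
\end{gathered}
\end{equation}
This suffices. Indeed, multiply the smooth data by $\varsigma\in[0,1]$. Lemma \ref{Random} holds uniformly in $\varsigma$. The norm $\norm u_{\mathcal P}$ is dominated by the $H^2(I\times\R^2)$ norm, so it is continuous in $\varsigma$, and it vanishes at $\varsigma=0$.

Assume then $\norm u_{\mathcal P}\le2$. We may take $V$ and $V'$ real. Theorem \ref{Thm4} applies to $P_\mu V$ for $\mu\ge2$, and Bernstein's inequality gives the same bounds for $\mu=1$. The symbol of the operator defining $V$ is $O(\tau^{-2})$ for $|\tau|\gg\angles\xi$, and its source has norm $O(Q)$ in $L^\infty_tL^1_x$. Hence
\begin{equation}\label{Vbounds}
\begin{gathered}
\norm{P_\mu V}_2+\norm{S_\mu V}_2\lesssim Q\mu^{-1/2},\qquad\norm{S_\mu V'}_2\lesssim N^{-\ve}e(\mu),\\
\norm{S_\mu P_{\le\nu}V}_2\lesssim Q\nu\mu^{-2}\qquad(\mu\gg\nu).
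\end{gathered}
\end{equation}
Let $U=S_{\le R^2}(V+V')$. By \eqref{C2}, \eqref{Vbounds} and Bernstein's inequality,
\begin{equation}\label{Ubounds}
\norm U_\infty+\norm U_{L^2_tL^\infty_x}+\norm U_{L^2_xL^\infty_t}\lesssim QN^{0+},\qquad\norm{\nabla_{t,x}U}_2\lesssim QR.
\end{equation}

Let $\Phi=\phi-M$, so that $\Phi=v-M+V+V'$ on $I$. For $\nu\ge N$, let $\mathsf a_\nu(t)$ be the norm of $\Phi(t)P_{\le\nu}$ as an operator on $L^2(\R^2)$. Then
\begin{equation}\label{Mult}
\norm{\mathsf a_\nu}_{L^2(I)}\lesssim R^3(\nu/N)^{7/20}\nu^{0+}.
\end{equation}
For $V$, use \eqref{C2} at frequencies up to $\nu^2$, and \eqref{C1} with Bernstein's inequality above. For $v$, use the $L^{1/\delta}$ bound. For $V'$, use the Strichartz estimate localized to squares \cite{KT}: a free wave of frequency $\mu$, with spectrum in a square of side $\nu\le\mu$, has $L^4_tL^\infty_x$ norm $\lesssim\nu^{1/2}\mu^{1/4}$ times the $L^2$ norm of its data. (This endpoint follows by $TT^*$ from the kernel bound $\nu\mu^{1/2}|t|^{-1/2}$.) By orthogonality of the squares, $V'$ contributes
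$$
\sum_\mu\min(\mu,\nu)^{1/2}\mu^{1/4}e(\mu)\lesssim R^3+R\nu^{7/20}.
$$

\subsection{An approximate solution}

Fix $\lambda>N$, and put $\lambda_*=\lambda R^{-2}>R^3$. Define
$$
\Xi_\kappa(t,x)=\int_0^tU^2(t',x-(t-t')\omega_\kappa)\,dt',\qquad h_\kappa=\frac{\Xi_\kappa}{2\lambda}.
$$
The function $\Xi_\kappa$ has spectrum in $|p|\lesssim R^2$. By \eqref{Ubounds},
\begin{equation}\label{Phase}
|h_\kappa|\le RN^{1-\ve}/\lambda\le R\lambda^{-\ve},\qquad\norm{\nabla_{t,x}\Xi_\kappa}_{L^\infty_tL^2_x}\lesssim Q^2RN^{0+}.
\end{equation}
Let $y_\kappa,y_\kappa',y_\kappa''$ be the values of $Z_\kappa^\lambda$, $E^{-1}Z_\kappa^\lambda$, $E^{-2}Z_\kappa^\lambda$ at $h=h_\kappa(t,x)$. They are bounded by $\angles t\M_\kappa^\lambda$ times $1,\lambda^{-1},\lambda^{-2}$, respectively. Their $\Pi(-\omega_\kappa)$ components are smaller by a factor $R^{-2}$. Put
$$
y^\lambda=\sum_\kappa y_\kappa,\qquad c^\lambda=-\frac12\sum_\kappa U\beta y'_\kappa.
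$$

Since $|h_\kappa|\le R\lambda^{-\ve}$, we may replace $Z_\kappa^\lambda$ by its Taylor polynomial of degree $R$ in $h$. For large $R$ this changes the functions and their first derivatives by $O(\lambda^{-100})$ in $L^\infty_t(L^2_x\cap L^\infty_x)$. We make this replacement, and omit the resulting errors.

Fix a real Schwartz function $\chi(t)$, positive on $I$, with spectrum in $[-1,1]$. The spectra of $\chi y_\kappa$, $\chi y'_\kappa$ and $\chi y''_\kappa$ now lie within $O(R^3)$ of the part of the cone with $|\xi|\sim\lambda$ and directions in $\kappa$. In particular they lie within $O(\lambda_*)$ of $\ell_{\omega_\kappa}$. By orthogonality and Lemma \ref{Random},
\begin{equation}\label{ybounds}
\begin{gathered}
\norm{\chi y^\lambda}_{L^\infty_tL^2_x}\lesssim\lambda^a,\qquad\norm{\chi y^\lambda}_\infty\lesssim R\lambda^a,\qquad\sum_\lambda\lambda^{-2r_0}\norm{\chi y^\lambda}_4^2\lesssim R^{2+2\delta},\\
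\norm{G\chi y^\lambda}_2\lesssim\Bigl(1+\frac{\min(\mu,\lambda)}{\lambda_*}\Bigr)^{1/2}\lambda^a\norm G_2\quad\text{if $G$ has spatial frequency $\lesssim\mu$.}
\end{gathered}
\end{equation}
The same bounds hold for $\D(\chi y^\lambda)$ with an extra factor $R^3$, since $|\nabla_{t,x}h_\kappa|\lesssim R^3$. They hold for $\chi c^\lambda$ with an extra factor $QN^{0+}/\lambda$.

The chain rule and the identity $\D\beta=\beta\D-2\beta E$ give
\begin{align*}
\D y_\kappa&=-\tfrac12(\partial_t\Xi_\kappa+\alpha\cdot\nabla\Xi_\kappa)y_\kappa',\\
\D\beta y_\kappa'&=-2\beta y_\kappa-\tfrac12\beta(\partial_t\Xi_\kappa-\alpha\cdot\nabla\Xi_\kappa)y_\kappa''.
\end{align*}
Since $(\partial_t+\omega_\kappa\cdot\nabla)\Xi_\kappa=U^2$, the terms of order $U$ and $U^2$ cancel, and
\begin{multline}\label{Error}
(\D-U\beta)(y^\lambda+c^\lambda)=\sum_\kappa\Bigl[-\tfrac12\bigl((\alpha-\omega_\kappa)\cdot\nabla\Xi_\kappa\bigr)y_\kappa'-\tfrac12(\D U)\beta y_\kappa'\\
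+\tfrac14U\beta(\partial_t\Xi_\kappa-\alpha\cdot\nabla\Xi_\kappa)y_\kappa''\Bigr].
\end{multline}
For a scalar $G$, the notation $\D G$ means the matrix $-i(\partial_tG+\alpha\cdot\nabla G)$.

\subsection{Estimate for the spinor}

Let $y=\sum_{\lambda>N}y^\lambda$ and $w=\psi-y$. Our goal is
\begin{equation}\label{Goal}
\norm w_{\F(I)}\lesssim N^a.
\end{equation}
For a source $S$, let $\norm S_*$ be the $\F(I)$ norm of the solution of $(\D-\Phi\beta)\,\cdot=S$ with zero data. Put $J_\nu=R^3(\nu/N)^{1/2}$.

\begin{lemma}\label{Source}
Suppose $\chi S=F+\D W$ on $I$, where $W$ has spectrum in $|p|\lesssim\nu$ and $\nu\ge N$. Then
$$
\norm S_*\lesssim\norm F_2+\nu^{0+}J_\nu\norm W_2.
$$
In particular, if $\chi S$ has spectrum in $|p|\lesssim\nu$ and $J=J_\nu$, then
$$
\norm S_*\lesssim\nu^{0+}\norm{J(\D-iJ)^{-1}\chi S}_2.
$$
\end{lemma}

\begin{proof}
Subtract $\chi^{-1}W$ from the solution. Its $L^2_xL^\infty_t$ norm on $I$ is $\lesssim\nu^{1/2}\norm W_2\le J_\nu\norm W_2$. The new source is $\chi^{-1}(F+\Phi\beta W)+i(\chi^{-1})'W$, so \eqref{Energy} and \eqref{Mult} apply. For the second statement take $W=(\D-iJ)^{-1}\chi S$ and $F=-iJW$.
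\end{proof}

We shall use the symbol formula
\begin{equation}\label{Resolvent}
\begin{gathered}
(\D-iJ)^{-1}\beta=\frac{\beta(\tau-iJ+\alpha\cdot\xi)}{(\tau-iJ)^2-|\xi|^2},\\
\bigl|(\tau-iJ)^2-|\xi|^2\bigr|\sim\bigl|\tau^2-|\xi|^2\bigr|+J(|p|+J),
\end{gathered}
\end{equation}
together with $|(\tau+\alpha\cdot\xi)\Pi(\omega)|\lesssim\operatorname{dist}(p,\ell_\omega)$.

Call a source $S^\lambda$ \emph{small} if
$$
\norm{S^\lambda}_*\lesssim N^{-\ve}(N/\lambda)^{2/5}\lambda^a\lambda^{0+}.
$$
Since $a<2/5$, small sources have a sum $O(N^a)$ over $\lambda>N$. We have $w(0)=P_{\le N}\psi(0)$, of norm $O(N^a)$. Also $\norm{c^\lambda}_{L^2_xL^\infty_t(I)}\lesssim QR\lambda^{a-1}N^{0+}$ by \eqref{Ubounds}, and this has a sum $O(N^a)$. So \eqref{Goal} follows once we estimate the right side of \eqref{Error}, $(\Phi-U)\beta c^\lambda$ and $(\Phi-U)\beta y^\lambda$. In the sizes quoted below we omit the factor $\lambda^a\lambda^{0+}$.

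\subsubsection{The error \eqref{Error} and the terms with $c^\lambda$}

The summands in \eqref{Error}, multiplied by $\chi$, are almost orthogonal. By \eqref{Ubounds} and \eqref{Phase}, the three terms have sizes $Q^2R/\lambda$, $QR/\lambda$ and $Q^3R/\lambda^2$ in $L^2$. The last two are small.

In the first term we gain $R^{-2}$. For its $\Pi(\omega_\kappa)$ component this is because it involves only $\Pi(-\omega_\kappa)y_\kappa'$. Its other component is in the range of $\beta\Pi(\omega_\kappa)$, so \eqref{Resolvent} gains $(\lambda_*+J_\lambda)/\lambda\lesssim R^{-2}$. The result is $Q^2/(R\lambda)=N^{-2\ve}N/\lambda$, which is small.

For $(\Phi-U)\beta c^\lambda$ we use \eqref{ybounds} and \eqref{Vbounds}. The part $(1-S_{\le R^2})V$ gives $(Q/\lambda)(Q/R+Q\lambda_*^{-1/2})$. The part $(1-S_{\le R^2})V'$ has $L^2$ norm $O(R)$ and gives $QR^2/\lambda$. The part $v-M$ gives $QR/\lambda$. All three are small.

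\subsubsection{The easier parts of $(\Phi-U)\beta y^\lambda$}

The identity $\beta\D-\D\beta=2\beta E$, a form of the Gordon decomposition, gives
\begin{equation}\label{Gordon}
2G\beta f=G\beta E^{-1}\D f+(\D G)\beta E^{-1}f-\D(G\beta E^{-1}f).
\end{equation}
Take $f=\chi y^\lambda$, and let $G$ have spectrum in $|p|\lesssim\mu\lesssim\lambda$. By Lemma \ref{Source}, the source $G\beta y^\lambda$ has size
\begin{equation}\label{Gsize}
\lambda^{-1}(\mu+J_\lambda)\norm G_2
\end{equation}
if the spatial frequency of $G$ is $O(\lambda_*)$, and at most $R$ times this in general. Note that $J_\lambda/\lambda=R^{-2}(N/\lambda)^{1/2}$.

Consider $S_\mu V'$ with $\mu>R^2$, so that $e(\mu)\le2R$. For $\mu\le\lambda$ we use \eqref{Gsize}, and for $\mu>\lambda$ we use \eqref{ybounds}. The total is $N^{-\ve}\bigl((N/\lambda)^{1/2}+Re(\lambda)\bigr)$. This is small, since $Re(\lambda)\lesssim(N/\lambda)^{2/5}$.

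Consider $S_\mu P_{\le\lambda_*}V$ with $\mu>R^2$. For $\mu\lesssim\lambda_*$, \eqref{Gsize} gives in total $Q\lambda^{-1}(\lambda_*^{1/2}+J_\lambda/R)$. For $\mu\gg\lambda_*$, \eqref{Vbounds} and \eqref{ybounds} give $Q/\lambda_*=N^{-\ve}N/\lambda$. Both are small.

For $v-M$, apply \eqref{Gordon} with $G=S_{\le C\lambda}v-M$. The first and last terms are small. The middle terms have $L^2$ norms with sum at most
$$
\sum_\lambda\sum_{\mu\lesssim\lambda}\frac\mu\lambda\norm{S_\mu v}_4\norm{\chi y^\lambda}_4\lesssim R^{1+\delta},
$$
by Lemma \ref{Random}, \eqref{ybounds} and Schur's test. The remaining part is a sum of the almost orthogonal terms $(S_\mu v)\beta\sum_{\lambda\ll\mu}\chi y^\lambda$. By the Littlewood-Paley inequality, the inner sum has $L^4$ norm $O(R^{1+\delta}\mu^{r_0})$. So this part also has $L^2$ norm $O(R^{1+\delta})$. Since $a>1/4$, we have $R^{1+\delta}\le N^a$.

\subsubsection{The high frequencies of $V$}

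It remains to treat $(P_\mu V)\beta y^\lambda$ for $\mu>\lambda_*$. The terms with $\mu>\lambda^3$ are small by \eqref{ybounds}. The other values of $\mu$, and all dyadic sums below, cost only powers of $\log\lambda$.

We consider one of the two half waves of $P_\mu V$. It has the form $(\gamma_0\K_\mu)*\rho$, where $\rho$ is the source of $V$. Put
$$
\mu_*=\min(\mu,\lambda),\qquad\vartheta_0=C\lambda_*/\mu_*,\qquad J=J_{\max(\mu,\lambda)}.
$$
For each $\kappa$, decompose the half wave smoothly according to the angle between its direction and $\omega_\kappa$. The angle is $\sim\vartheta$ for dyadic $\vartheta>\vartheta_0$, and $\lesssim\vartheta_0$ in the first piece. Fix $\vartheta\ge\vartheta_0$ and put $k=\vartheta/\vartheta_0$. Note that
$$
\mu\vartheta_0\sim R^{-2}\max(\mu,\lambda)\gtrsim J.
$$
Split $\gamma_0=\gamma+(\gamma_0-\gamma)$, where $\gamma$ is a smooth truncation of $\gamma_0$ to the frequencies $|\tau|\le j=c\mu_*\vartheta^2$, with $c$ small. Then $\norm\gamma_{L^2\cap L^\infty}\lesssim1$ and $\norm{\gamma_0-\gamma}_{L^2}\lesssim j^{-1/2}$.

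\emph{High modulation.} By \eqref{C1}, the part with $\gamma_0-\gamma$ has $L^2$ norm $O(Q(\mu j)^{-1/2})$. The sum over $\kappa$ of its products with $\chi y_\kappa$ costs $k^{1/2}$. Indeed, if $\mu\ll\lambda$, the spatial spectra of the products overlap $O(k)$ times. If $\mu\gtrsim\lambda$, the angular cutoffs overlap $O(k)$ times, and we use Cauchy-Schwarz. The result is at most
$$
Q(\mu\mu_*)^{-1/2}\vartheta_0^{-1}\lesssim Q/\lambda_*,
$$
which is small.

\emph{Low modulation.} Let $V_\kappa$ be the angular piece formed with $\gamma$, and let $S_\kappa=V_\kappa\beta\chi y_\kappa$. The spectrum of $S_\kappa$ lies within $O(\mu\vartheta)$ of $\ell_{\omega_\kappa}$.

Restrict the output to $|p|+\mu\vartheta\sim\nu$, and group the arcs into blocks of length $\mu\vartheta/\nu$. On this region, the spectra belonging to different blocks have bounded overlap. Each block is a union of $O(k)$ families of $\vartheta$-separated arcs. This is clear if $\mu\gtrsim\lambda$. If $\mu\ll\lambda$, then $\nu\sim\lambda$ and a block has only $O(k)$ arcs.

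Let $\omega$ be the center of a block. For $\kappa$ in the block, $|\Pi(-\omega)y_\kappa|\lesssim(\mu\vartheta/\nu)\angles t\M_\kappa^\lambda$. The numerator in \eqref{Resolvent} is $O(\mu\vartheta)$ on the range of $\Pi(\omega)$, and $O(\nu)$ on the range of $\Pi(-\omega)$. So on both components it contributes $O(\mu\vartheta)$.

Suppose $\vartheta>\vartheta_0$. Then $p$ is within $O(j+R^3)$ of a sum of two null vectors, of lengths $\sim\mu$ and $\sim\lambda$, whose directions make an angle $\sim\vartheta$. Since $j(\mu+\lambda)\ll\mu\lambda\vartheta^2$ and $R^3\le J$,
$$
\bigl|\tau^2-|\xi|^2\bigr|+J(|p|+J)\gtrsim\mu\lambda\vartheta^2.
$$
Therefore $J(\D-iJ)^{-1}$ gains the factor $\mathsf g=\min(1,J/(\lambda\vartheta))$. If $\vartheta=\vartheta_0$, we gain $\mathsf g=\min(1,\mu/\lambda)$. This follows from \eqref{Resolvent} and $|p|\sim\lambda$ when $\mu\ll\lambda$, and is trivial otherwise.

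Now apply \eqref{C3} to each family, with $c_\kappa=\norm{\M_\kappa^\lambda}_\infty$. By Lemma \ref{Source}, the source $\sum_\kappa V_\kappa\beta y_\kappa$ has size
$$
\mathsf g\,k^{1/2}Q\Bigl(\frac{\vartheta^{1/2}}{\mu^{1/2}}+\frac1{\mu\vartheta}\Bigr).
$$
The second term is $O(Q/\lambda_*)$. If $\vartheta>\vartheta_0$, the first is at most
$$
\frac{JQ}{\lambda(\mu\vartheta_0)^{1/2}}\sim\frac{R^{3/2}Q}\lambda.
$$
If $\vartheta=\vartheta_0$, it is $O(QR^{-1}\lambda^{-1/2})$. All these are small, and \eqref{Goal} is proved.

\subsection{Estimate for the meson field}

Let $\Psi=\psi+w$, so that
$$
B(\psi,\psi)=B(w,w)+\operatorname{Re}B(y,\Psi).
$$
Define a new $V$ from the single source $B(w,w)$, cut off to $I$. By \eqref{Goal}, its constant in the definition of $\mathcal P$ is $O(N^{2a}/Q)=O(N^{-\ve})$. The new $V'=u-V$ has zero data, and on $I$ it solves
\begin{equation}\label{Vprime}
(\square+m^2)V'=\operatorname{Re}B(y,\Psi)-m^2V.
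\end{equation}
A source $F+\partial_tG$ of frequency $\mu$ contributes at most
$$
\mu^{-1}\norm F_{L^2(I\times\R^2)}+\norm G_{L^\infty(I;L^2)}
$$
to the norm of $P_\mu V'$ in $H^{0,1}(I)$, and to that of $\mu^{-1}\partial_tP_\mu V'$ in $L^\infty(I;L^2)$. So the term $m^2V$ contributes $N^{2a}\mu^{-3/2}\le N^{-2\ve}e(\mu)$.

By \eqref{Goal} and \eqref{ybounds}, $\norm{P_{\le\nu}\Psi}_{L^\infty(I;L^2)}\lesssim\nu^a$ for $\nu\ge N$. Hence the terms $P_\mu B(y^\lambda,\Psi)$ with $\lambda\lesssim\mu$ contribute $R\mu^{2a-1}$. They occur only for $\mu\gtrsim N$, so this is $O(N^{-2\ve}e(\mu))$.

For $\lambda\gg\mu$ we may replace $\Psi$ by its part $\Psi^\lambda$ of frequency $\sim\lambda$. We claim that
\begin{equation}\label{DPsi}
\norm{\D\Psi^\lambda}_{L^2(I\times\R^2)}\lesssim R^3(\lambda/N)^{7/20}\lambda^a\lambda^{0+}.
\end{equation}
Indeed, $\D\Psi=2\Phi\beta(w+y)-\D y$. The last term is covered by the remark after \eqref{ybounds}. The terms with $w$, and with $y^{\lambda'}$ for $\lambda'\lesssim\lambda$, are covered by \eqref{Mult} and its adjoint. For $\lambda'\gg\lambda$, only frequencies $\sim\lambda'$ of $\Phi$ occur. By \eqref{ybounds}, these terms have a sum at most
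$$
R^{1+\delta}+\sum_{\lambda'\gg\lambda}R\lambda'^a\bigl(Q\lambda'^{-1/2}+e(\lambda')\bigr)\lesssim R^{3/2}\lambda^a.
$$
This proves \eqref{DPsi}.

Put $f=E^{-1}y^\lambda$. The identity $\beta\D-\D\beta=2\beta E$ gives
$$
2B(y^\lambda,\Psi^\lambda)=B(\D f,\Psi^\lambda)-B(f,\D\Psi^\lambda)+i\nabla\cdot\angles{\alpha\beta f,\Psi^\lambda}+i\partial_tB(f,\Psi^\lambda).
$$
On $I$ we have $|f|\lesssim R\lambda^{a-1}$ and $|\D f|\lesssim R^4\lambda^{a-1}$. So the terms with $\lambda\gg\mu$ contribute at most
$$
\sum_{\lambda\gtrsim N+\mu}R\lambda^{2a-1}\lambda^{0+}\Bigl(1+\frac{R^3}\mu\Bigl(\frac\lambda N\Bigr)^{7/20}\Bigr)\lesssim N^{-2\ve}N^{0+}\Bigl(R\mu^{-2/5}+\frac{R^2}\mu\Bigr).
$$
The series converges because $2a-1=-2/5-2\ve$ and $7/20<2/5$.

Altogether $\norm u_{\mathcal P}\lesssim N^{-\ve}N^{0+}$, which is less than $1$ for large $R$. The bounds for \eqref{Vprime}, together with \eqref{C1}, control $(u,\partial_tu)$ in $L^\infty(I;H^{1/3}\times H^{-2/3})$. Finally,
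$$
\psi-z=w-P_{\le N}z+\sum_{\lambda>N}(y^\lambda-P_\lambda z).
$$
By \eqref{Phase}, $\norm{y^\lambda-P_\lambda z}_{L^\infty(I;L^2)}\lesssim R^2N\lambda^{a-1}$, which is summable. This proves \eqref{Claim}, and Theorem \ref{Thm3} with it.

\section{Optimality of the region}\label{Optimality}

We prove part (c) of Theorem \ref{Thm1}. As in \cite{BeT}, we use well-posedness in a stronger space to isolate the quadratic term of the solution.

Let $\angles\xi_M=(M^2+|\xi|^2)^{1/2}$. Let $\mathbf e(\xi)$ be the unit eigenvector of $\alpha\cdot\xi+M\beta$ with eigenvalue $\angles\xi_M$ and positive first entry. For a large integer $\lambda$, let $A_0,A_1,A_2$ be discs of a small fixed radius, centered at $(\lambda,0)$, $(0,1)$ and $(\lambda,1)$.

For $j=1,2$, let $f_j$ be the data with $\widehat{\psi_0}=\mathbf 1_{A_j}\mathbf e$ and no meson field. Let $f_0$ have no spinor, and let its meson data generate the real part of the half wave with Fourier transform $e^{-it\angles\xi_m}\mathbf 1_{A_0}$. The randomization of each $f_j$ involves one Gaussian.

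Any two of these data interact to give a quadratic term of the solution near the center of the third disc. Up to constant factors and conjugation, its half wave component is an integral of
$$
B(\mathbf e(\xi_1),\mathbf e(\xi_2))\int_0^te^{it'\Omega}dt',\qquad\Omega=\angles{\xi_2}_M-\angles{\xi_1}_M-\angles{\xi_0}_m,\quad\xi_2=\xi_0+\xi_1.
$$
There is an extra factor $\sim\lambda^{-1}$ if the output is the meson field. Here $\Omega=O(1)$. The first factor is close to a nonzero constant, because $\mathbf e(\xi_2)\to2^{-1/2}(1,1)^T$, while $\mathbf e(0,1)$ is not parallel to this vector. So for small $t$ the component has $L^2$ norm $\gtrsim t$, or $\gtrsim t/\lambda$ for the meson field.

Suppose \eqref{Region} fails. We choose $d$, $d^\lambda$ and a pair $(s',r')$ satisfying \eqref{Region} as follows.
\begin{itemize}
\item If $r\ge1/2$ and $r>s+1$, take $d=f_1$, $d^\lambda=f_1+\lambda^{1-r}f_2$ and $(s',r')=(r-1,r)$.
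\item If $s\ge0$ and $r<s$, take $d=f_1$, $d^\lambda=f_1+\lambda^{-s}f_0$ and $(s',r')=(s,s)$.
\item In the remaining cases, $s<0$ and $r<\min(1/2,-s)$. Choose $a\in[0,1/2]$ with $r<a<-s$. Take $d=0$, $d^\lambda=\lambda^af_2+\lambda^{-a}f_0$ and $(s',r')=(-a,a)$.
\end{itemize}
In each case $d^\lambda\to d$ in $\HH^{s,r}$, and $d^\lambda$ is bounded in $\HH^{s',r'}$.

Consider the event that both Gaussians have modulus in $[\epsilon,2\epsilon]$. Its probability is positive and independent of $\lambda$. On this event, the termwise bounds of Section \ref{Proof2} show that the objects (i)--(iii) for $(s',r')$ are $O(\epsilon)$, and that (iv) and (v) are $O(\epsilon^2)$. By the analytic dependence in Section \ref{Null}, the solution equals its linear and quadratic terms up to $O(\epsilon^3)$ in $C([0,T_*];\HH^{s',r'})$. Both $T_*$ and the constant are independent of $\lambda$ and of small $\epsilon$.

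Project onto a unit neighborhood of the third disc. We look at the meson field in the first case and at the spinor in the other two. On this projection the norms of $\HH^{s,r}$ and $\HH^{s',r'}$ are comparable. The linear term vanishes there, and the quadratic term has norm $\gtrsim t\epsilon^2$. The projection of the solution with data $d^\diamond$ tends to zero as $\lambda\to\infty$.

Given $T>0$, fix a small $t\le T$ and then $\epsilon\ll t$. With probability bounded below, the two solutions stay at a distance $\gtrsim t\epsilon^2$ in $C([0,T];\HH^{s,r})$ as $\lambda\to\infty$. This proves (c).

\section{Proof of Theorem \ref{Thm4}}\label{Proof4}

We prove \eqref{C1} by duality. For fixed $t$, pairing with a unit vector in $L^2(\R^2)$ gives
$$
\iint\gamma(t-t')F(t',x)\rho(t',x)\,dx\,dt',
$$
where $F$ is a half wave of frequency $\mu$ and $L^2$ norm $O(\mu^{-1})$. In polar coordinates,
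$$
F=\int_{S^1}f_\omega(t'-\omega\cdot x)\,d\omega,\qquad\int_{S^1}\norm{f_\omega}_{L^2}\,d\omega\lesssim\mu^{-1/2}.
$$
For each $\omega$, apply \eqref{Pointwise} with $\Pi(-\omega)$, then Cauchy-Schwarz and the first two bounds in \eqref{Flux}. This shows that the $L^2_x$ norm at time $t$ is $O(\mu^{-1/2}\norm{\gamma(t-\cdot)}_{L^2(I)})$, which implies \eqref{C1}.

For the other two estimates we use the usual kernel bounds \cite{SSS}. Let $|t|\ge(\mu\vartheta^2)^{-1}$, and divide the circle into arcs $\iota$ of length $(\mu|t|)^{-1/2}$. Integration by parts bounds the part of $\K_\mu^j(t,x)$ coming from $\iota$ by
$$
C\mu^{1/2}|t|^{-1/2}\angles{\mu(t-\omega_\iota\cdot x)}^{-10}\angles{(\mu/|t|)^{1/2}\omega_\iota^\perp\cdot x}^{-10}.
$$
This function has $L^1_x$ norm $O(\mu^{-1})$. Moreover,
$$
\bigl||t|-|x|\bigr|\le|t-\omega_\iota\cdot x|+|\omega_\iota^\perp\cdot x|^2/|t|,
$$
and the points $t\omega_\iota$ are $(|t|/\mu)^{1/2}$-separated. Summing over $\iota$ gives
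\begin{equation}\label{Kernel}
\sum_j|\K_\mu^j(t,x)|\lesssim\frac{\mu^{1/2}}{|t|^{1/2}}\angles{\mu(|t|-|x|)}^{-2},\qquad\norm{\K_\mu^j(t)}_{L^1_x}\lesssim\vartheta\frac{|t|^{1/2}}{\mu^{1/2}}.
\end{equation}
With $\vartheta\sim1$, and the trivial bound for $|t|\le1/\mu$, we also get
$$
|\K_\mu(t,x)|\lesssim\mu\angles{\mu t}^{-1/2}\angles{\mu(|t|-|x|)}^{-2}.
$$

In the convolution at a point $(t_0,x_0)$, the source is evaluated at $(t_0-t,x_0-x)$. There we apply \eqref{Pointwise} with $\Pi=\Pi(-\operatorname{sgn}(t)\hat x)$. By symmetry it suffices to treat $|\Pi w||w'|$. The bound for cones in \eqref{Flux} gives, uniformly in $(t_0,x_0)$,
\begin{equation}\label{Cone}
\iint\angles{\mu(|t|-|x|)}^{-2}|\Pi w(t_0-t,x_0-x)|^2\,dx\,dt\lesssim\mu^{-1}.
\end{equation}
Cauchy-Schwarz now bounds the convolution in \eqref{C2} by
$$
\norm\gamma_{L^\infty}\Bigl(\int_{t_0-I}\mu\angles{\mu t}^{-1}dt\Bigr)^{1/2}\lesssim\norm\gamma_{L^\infty}(\log\mu)^{1/2}.
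$$

For \eqref{C3}, consider first the part of $\gamma$ supported in $|t|\le(\mu\vartheta^2)^{-1}$. By Cauchy-Schwarz in $j$, orthogonality and \eqref{C1}, it contributes $O((\mu\vartheta)^{-1}\norm c_{\ell^2}\norm\gamma_{L^\infty})$. For the other part, Cauchy-Schwarz bounds the square of the sum at each point by
$$
\Bigl(\iint|t|^{1/2}\sum_j|\K_\mu^j|\,|\Pi w|^2\Bigr)\Bigl(\iint|\gamma|^2|t|^{-1/2}\sum_jc_j^2|\K_\mu^j|\,|w'|^2\Bigr).
$$
The first factor is $O(\mu^{-1/2})$, by \eqref{Kernel} and \eqref{Cone}. By the second bound in \eqref{Kernel}, the integral of the second factor over $(t_0,x_0)$ is $O(\vartheta\mu^{-1/2}\norm c_{\ell^2}^2\norm\gamma_{L^2}^2)$. This proves \eqref{C3}.

\end{document}
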